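\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pf}{\noindent\textbf{Proof.} }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[Scattering by rough and non-locally perturbed structures]{Time-harmonic scattering by rough surfaces and non-locally perturbed periodic structures: well-posedness is decided at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the Helmholtz equation above an unbounded surface of Dirichlet or Neumann kind which need be neither a graph nor periodic. We prove in every dimension that if the a priori estimate holds for functions supported outside some bounded set, then the scattering problem is well-posed. Hence perturbations which are local, or tend to zero at any rate, never destroy well-posedness. In particular, a sound-soft surface which is a graph outside a bounded set gives a well-posed problem at all wavenumbers. For periodic structures in the plane with non-degenerate guided waves, we show that a perturbation of size $o(1/|x_1|)$ at one end admits no bound states, and that this rate is sharp. We also construct a sound-hard Lipschitz graph which has a bound state.
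\end{abstract}

\maketitle

\section{Introduction}

Scattering by unbounded surfaces occurs in diffractive optics, in remote sensing and in outdoor sound propagation. The usual model is the Helmholtz equation in a domain $D\subset\R^d$ which contains an upper half-space and is bounded from below, together with a radiation condition. On $\partial D$ one imposes the Dirichlet or the Neumann condition. For $d=2$ these describe the TE and TM polarizations at a perfect conductor.

For a bounded obstacle, well-posedness follows from Fredholm theory and Rellich's lemma \cite{Re}, and the shape plays no role. For unbounded surfaces the theory rests instead on a Rellich identity, which needs the Dirichlet condition and the geometrical assumption
\begin{equation}\label{GC}
x\in D\quad\Longrightarrow\quad x+se_d\in D\quad\text{for all }s>0.
\end{equation}
Under \eqref{GC}, Chandler-Wilde and Monk \cite{CM} proved well-posedness for all wavenumbers; see also \cite{CE,HLR}. Their argument breaks down as soon as a single overhang or obstacle is added. Some restriction is unavoidable, because periodic structures can carry guided waves \cite{BS}.

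Hu and Kirsch \cite{HK} treated periodic Lipschitz curves without \eqref{GC}, using the open waveguide radiation condition (see also \cite{K22}). Their perturbation is compactly supported, and the absence of bound states is a hypothesis, as it is in \cite{Fu,HK2}. Bound states have been excluded for local perturbations and junctions of stratified media \cite{We,Ha,ABFH} and for a locally perturbed impedance half-space \cite{Wa}. Those proofs separate variables in the unperturbed medium, which is impossible for a rough surface.

This leaves the question of which part of a surface decides whether the scattering problem is well-posed. Our answer consists of three results.
\begin{itemize}
\item[(i)] For an arbitrary rough structure in $\R^d$, the problem is well-posed if and only if the a priori estimate holds outside some bounded set (Theorem \ref{main}). No periodicity, smallness or condition like \eqref{GC} is required. Consequently, well-posedness is invariant under all perturbations that vanish at infinity (Corollary \ref{c-pert}), and the theorem of \cite{CM} remains true if \eqref{GC} is violated on a bounded set (Corollary \ref{c-graph}). Infinitely many sparse defects are also allowed (Corollary \ref{c-patch}).
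\item[(ii)] If guided waves exist, the estimate at infinity fails. For periodic structures in the plane under the non-degeneracy assumptions of \cite{HK}, we prove an analogue of Kato's theorem \cite{Ka}. There are no bound states if the perturbation is $o(1/x_1)$ as $x_1\to+\infty$, whatever the structure is elsewhere (Theorem \ref{kato}).
\item[(iii)] Bound states do occur in general. They can be created by a perturbation of the refractive index of size $O(1/|x_1|)$, so the rate in (ii) is sharp (Theorem \ref{ex1}). They also occur above a sound-hard Lipschitz graph in a homogeneous medium (Theorem \ref{ex2}).
\end{itemize}

The trace of a solution of the homogeneous problem on a horizontal plane has no Fourier components in the ball $|\xi|<k$. It must therefore vanish if it decays exponentially. Combining such a gap with analyticity goes back to Weder \cite{We}; the difficulty here is to prove the decay. The Dirichlet-to-Neumann (DtN) operator has a kernel of algebraic decay and is unbounded on exponentially weighted spaces. Our main tool, Theorem \ref{key}, shows that it nevertheless almost commutes with such weights on functions which have the gap. The proof adapts the commutator method of Froese and Herbst \cite{FH} to a half-space. The examples use the ideas of von Neumann and Wigner \cite{NW} and of McIver \cite{Mc}: one chooses the solution first, and then the medium or the boundary.

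Section \ref{s2} describes the model, and Section \ref{s3} contains the estimate for the DtN operator. The results (i), (ii) and (iii) are proved in Sections \ref{s4}, \ref{s5} and \ref{s6}, respectively.

\section{Scattering by rough structures: radiation condition and variational formulation}\label{s2}

\subsection{Notations}
Let $d\geq2$ and write $x=(y,x_d)$ with $y\in\R^{d-1}$. We fix $k>0$ and $0<h_0<h$. A \emph{structure} consists of a connected open set $D$, a refractive index $q\in L^\infty(D)$, and the Dirichlet or the Neumann condition on $\partial D$, where
$$\{x_d>h_0\}\subset D\subset\{x_d>-h_0\},\qquad \Im q\geq0,\qquad q=1\ \text{ for }x_d>h_0 .$$
The boundary may be disconnected, so obstacles are included. In the Neumann case we assume that it is locally Lipschitz. In the Dirichlet case no regularity is needed.

Set $W=\{x\in D:x_d<h\}$. Let $V=H^1(W)$ in the Neumann case, and let $V$ be the closure of $C_0^\infty(D)|_W$ in $H^1(W)$ in the Dirichlet case. We write $\|\cdot\|$ for the norms of $V$ and of its anti-dual $V^*$. The space $V$ is invariant under conjugation and under multiplication by bounded Lipschitz functions. Restriction from $V$ to $L^2(W\cap\{|y|<R\})$ is compact for every $R$.

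A hat denotes the unitary Fourier transform in $y$. We put
$$b(\xi)=\begin{cases}\sqrt{|\xi|^2-k^2},&|\xi|\geq k,\\ -i\sqrt{k^2-|\xi|^2},&|\xi|<k,\end{cases}\qquad \widehat{Tg}=b\,\hat g .$$

\subsection{The Variational Problem}
We seek $u$ with $\Delta u+k^2qu=-f$ in $D$ which satisfies the boundary condition and the angular spectrum radiation condition
\begin{equation}\label{asr}
\hat u(\xi,x_d)=\hat g(\xi)\,e^{-b(\xi)(x_d-h)}\quad\text{for }x_d>h,\qquad g=u(\cdot,h).
\end{equation}
As in \cite{CM}, the weak form is $Au=f$, where $A:V\to V^*$ is the bounded operator of the form
$$a(u,\varphi)=\int_W\bigl(\nabla u\cdot\nabla\overline\varphi-k^2q\,u\overline\varphi\bigr)\,dx+\int_{x_d=h}Tu\,\overline\varphi\,dy .$$
A \emph{bound state} is a non-trivial weak solution $u\in H^1(D)$ of the homogeneous boundary value problem. By Fourier transformation it satisfies \eqref{asr}, so it defines an element of $\ker A$.

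\begin{definition}
A structure is \emph{well-posed} if $A$ is invertible. It is \emph{stable at infinity} if there exist $R$ and $C_0$ such that
\begin{equation}\label{stab}
\|v\|\leq C_0\|Av\|\quad\text{for all }v\in V\text{ which vanish for }|y|<R .
\end{equation}
\end{definition}

\begin{lemma}\label{gap}
Let $Au=0$ and $g=u(\cdot,h)$. Then $g\in H^s(\R^{d-1})$ for all $s$, and $\hat g=0$ for $|\xi|<k$. If $g=0$, then $u=0$.
\end{lemma}
\pf The vanishing of $\hat g$ follows from $\Im a(u,u)=0$ and $\Im q\geq0$. Extended by \eqref{asr}, $u$ solves the differential equation in $D$ and belongs to $H^1(\{h_0<x_d<h+1\})$. Interior regularity gives $g\in H^s$. The last assertion follows by unique continuation, because $D$ is connected. \qed

\section{A weighted estimate for the Dirichlet-to-Neumann operator}\label{s3}

For $0<\eps\leq\gamma\leq1$ we define
$$F(s)=\frac{\gamma s}{1+\eps s},\qquad \psi_0(y)=F\bigl(\sqrt{\gamma^{-2}+|y|^2}\,\bigr).$$
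The function $\psi_0$ is bounded, $|\nabla\psi_0|+|\Delta\psi_0|\leq C\gamma$, and $\psi_0$ increases to $\sqrt{1+\gamma^2|y|^2}$ as $\eps\to0$.

\begin{theorem}\label{key}
For every $\eta>0$ there exists $\gamma_0>0$, depending only on $\eta$, $k$ and $d$, with the following property. If $0<\eps\leq\gamma\leq\gamma_0$, if $g\in H^s(\R^{d-1})$ for all $s$, and if $\hat g=0$ for $|\xi|<k$, then
$$\bigl\|T(e^{\psi_0}g)-e^{\psi_0}Tg\bigr\|_{L^2}\leq\eta\,\bigl\|e^{\psi_0}g\bigr\|_{H^1}.$$
\end{theorem}

The point is that the estimate is uniform in $\eps$. In this section we write $x=(y,t)$ and work in the half-space $t>0$. Define $u$ by $\hat u(\xi,t)=\hat g(\xi)e^{-tb(\xi)}$. Then $\Delta u+k^2u=0$. Since $b>0$ almost everywhere on the support of $\hat g$, dominated convergence gives
\begin{equation}\label{top}
\|u(\cdot,t)\|_{H^1}+\|u_t(\cdot,t)\|_{L^2}\to0\qquad\text{as }t\to\infty .
\end{equation}

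\subsection{The Weight In The Half-Space}
We extend $\psi_0$ so that it grows much faster vertically than horizontally. For a parameter $M\geq1$ put
$$r=\sqrt{\gamma^{-2}+|x|^2},\quad \rho=r+Mt,\quad \psi=F(\rho),\quad p=F'(\rho),\quad w=\frac1{\rho+1/p}.$$
Below, $C_M$ and $C_{M,\delta}$ denote constants which depend only on $k$, $d$ and the indicated parameters. Differentiation gives, for $1\leq j\leq3$,
$$|\nabla^j\rho|\leq C_M\rho^{1-j},\qquad|\nabla^jp|\leq C_M\,p\rho^{-j},\qquad|\nabla w|\leq C_M\,w/\rho .$$
Moreover $p\leq\gamma$, $\rho\geq1/\gamma$ and $1/w=\rho+(1+\eps\rho)^2/\gamma\leq5\gamma\rho^2$. Therefore
\begin{equation}\label{w}
w\leq\min\{p,1/\rho\}\leq\gamma,\qquad p/\rho\leq2\gamma w,\qquad\rho^{-2}\leq5\gamma w .
\end{equation}
The function $z=e^\psi u$ satisfies
\begin{equation}\label{z}
\Delta z+k^2z=Pz:=2\nabla\psi\cdot\nabla z+(\Delta\psi-|\nabla\psi|^2)z .
\end{equation}
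The coefficients of $P$ are bounded by $C_M\gamma$, and their gradients by $C_M\gamma w$. Since $\psi$ and its derivatives are bounded, \eqref{top} holds also for $z$. We set
\begin{gather*}
N^2=\int_{t=0}\bigl(|\nabla z|^2+|z|^2\bigr)dy,\qquad
\mathcal E=\int_{t=0}\bigl(|z_t|^2-|\nabla_yz|^2+k^2|z|^2\bigr)dy,\\
I=\int_{t>0}w\,\bigl(|\nabla z|^2+|z|^2\bigr)dx .
\end{gather*}

\subsection{A Weighted Rellich Inequality}

\begin{lemma}\label{rel}
If $\gamma$ is sufficiently small, depending on $M$, then $\mathcal E\leq2N^2/M$ and $I\leq C_MN^2$.
\end{lemma}
\pf Put $Lz=\nabla\rho\cdot\nabla z+\frac12(\Delta\rho)z$ and $K=k^2+|\nabla\psi|^2$. Since $\nabla\psi=p\nabla\rho$, equation \eqref{z} reads
$$\Delta z+Kz=2pLz+(\nabla p\cdot\nabla\rho)z .$$
We multiply by $\overline{Lz}$ and take the real part. For the vector field
$$J=\Re\bigl(\overline{Lz}\,\nabla z\bigr)-\tfrac12\bigl(|\nabla z|^2-K|z|^2\bigr)\nabla\rho$$
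this gives
\begin{align*}
\dv J={}&\rho''\nabla z\cdot\nabla\overline z+2p|Lz|^2+(\nabla p\cdot\nabla\rho)\Re\bigl(z\overline{Lz}\bigr)\\
&+\tfrac12(\nabla\rho\cdot\nabla K)|z|^2+\tfrac12\Re\bigl(\overline z\,\nabla\Delta\rho\cdot\nabla z\bigr),
\end{align*}
where $\rho''$ is the Hessian. Let $\mathcal R$ stand for any term bounded by $C_M\gamma w(|\nabla z|^2+|z|^2)$. By \eqref{w} the last three terms are of this type, and $2p|Lz|^2\geq p|\nabla\rho\cdot\nabla z|^2+\mathcal R$.

With $e=\nabla r$ we have $\rho''=(\mathrm{Id}-e\otimes e)/r$ and $\nabla\rho=e+Me_d$. Since $1/r\geq w$ and $p\geq w$, we obtain $\dv J\geq w(Q_1+Q_2)(\nabla z)+\mathcal R$, where
$$Q_1(\zeta)=|\zeta|^2-|e\cdot\zeta|^2,\qquad Q_2(\zeta)=|(e+Me_d)\cdot\zeta|^2 .$$
Write $e=|e|n$ with a unit vector $n$. We have $|e|<1$ and $n_d\geq0$. If $\zeta=\lambda n+\zeta^\perp$ with $\zeta^\perp\cdot n=0$, then $|\zeta^\perp|^2\leq Q_1$ and
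$$|e\cdot\zeta|\leq|\lambda|\,(|e|+Mn_d)\leq Q_2^{1/2}+M|\zeta^\perp| .$$
Hence $|\zeta|^2\leq(2+2M^2)(Q_1+Q_2)$. With $c_M=1/(4+4M^2)$ we conclude that
$$\dv J\geq2c_Mw|\nabla z|^2+\mathcal R .$$
On the other hand, \eqref{z} gives
$$\dv\bigl(w\Re(\overline z\nabla z)\bigr)=w|\nabla z|^2-k^2w|z|^2+\mathcal R .$$
For small $\gamma$, the field $\tilde J=J-c_Mw\Re(\overline z\nabla z)$ therefore satisfies
$$\dv\tilde J\geq\tfrac12c_Mw\bigl(|\nabla z|^2+k^2|z|^2\bigr).$$
We integrate over $0<t<\tau$ and let $\tau\to\infty$. By \eqref{top} the flux through $t=\tau$ tends to zero. On $t=0$ we have $\nabla\rho=(y/r,M)$, and so
$$\tilde J_d=\tfrac M2\bigl(|z_t|^2-|\nabla_yz|^2+k^2|z|^2\bigr)+\Re\Bigl(z_t\,\frac yr\cdot\nabla_y\overline z\Bigr)+O\bigl(C_M\gamma(|\nabla z|^2+|z|^2)\bigr).$$
Thus, for small $\gamma$,
$$\tfrac M2\,\mathcal E+\tfrac12c_M\min\{1,k^2\}\,I\leq\bigl(\tfrac12+C_M\gamma\bigr)N^2\leq N^2 .$$
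Since $|\mathcal E|\leq(1+k^2)N^2$, both assertions follow. \qed

\subsection{The Evanescent Frequencies}
For $0<\delta<1$ let $\Xi=\{\xi:|\xi|^2\geq k^2+4\delta^2\}$.

\begin{lemma}\label{ell}
If $\gamma$ is sufficiently small, depending on $M$ and $\delta$, then
$$\|(\hat z_t+b\hat z)(\cdot,0)\|_{L^2(\Xi)}\leq C_{M,\delta}\,\gamma N .$$
\end{lemma}
\pf Let $m$ be a Fourier multiplier in $y$ whose symbol is smooth, takes values in $[0,1]$, equals $1$ on $\Xi$, and vanishes for $|\xi|^2\leq k^2+\delta^2$. The function $v=mz$ satisfies
$$\Delta v+k^2v=f:=mPz=Pv+[m,P]z .$$
The function $1/w$ is a quadratic polynomial in $\rho\geq1$ with positive coefficients. Hence $w(y,t)\leq(1+|y-y'|)^2w(y',t)$, and each coefficient $c$ of $P$ satisfies
$$|c(y,t)-c(y',t)|\leq C_M\gamma\,(1+|y-y'|)^3\,w(y',t).$$
Since $1-m$ is convolution with a Schwartz function, Young's inequality and Lemma \ref{rel} give
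$$\|[m,P]z\|_{L^2(t>0)}\leq C_{M,\delta}\gamma I^{1/2}\leq C_{M,\delta}\gamma N .$$

On the support of the symbol of $m$ we have $b^2\geq c_\delta(1+|\xi|^2)$ for some $c_\delta\in(0,1)$. Let $Y_\tau$ be the norm of $v$ in $H^1(\{0<t<\tau\})$, which is finite. Testing the equation for $v$ with $\overline v$ and using \eqref{top}, we get
$$c_\delta Y_\tau^2\leq N^2+o(1)+C_M\gamma Y_\tau^2+C_{M,\delta}\gamma NY_\tau\qquad\text{as }\tau\to\infty .$$
For small $\gamma$ it follows that $Y_\infty\leq C_{M,\delta}N$, and then $\|f\|_{L^2(t>0)}\leq C_{M,\delta}\gamma N$. Finally, $\partial_t[e^{-bt}(\hat v_t+b\hat v)]=e^{-bt}\hat f$. On $\Xi$, where $\hat v=\hat z$ and $b\geq2\delta$, this yields
$$(\hat z_t+b\hat z)(\xi,0)=-\int_0^\infty e^{-b(\xi)t}\hat f(\xi,t)\,dt .$$
The Cauchy--Schwarz inequality completes the proof. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{key}.} All functions are now evaluated at $t=0$. By Plancherel's theorem,
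$$\mathcal E=\int\bigl(|\hat z_t|^2+(k^2-|\xi|^2)|\hat z|^2\bigr)d\xi .$$
By Lemma \ref{ell}, the integral over $\Xi$ has modulus at most $C_{M,\delta}\gamma N^2$. Outside $\Xi$ we have $k^2-|\xi|^2\geq|b|^2-8\delta^2$. Thus Lemma \ref{rel} implies
$$\int_{\R^{d-1}\setminus\Xi}\bigl(|\hat z_t|^2+|b\hat z|^2\bigr)d\xi\leq\Bigl(\frac2M+8\delta^2+C_{M,\delta}\gamma\Bigr)N^2 .$$
Using Lemma \ref{ell} once more, we arrive at
$$\|z_t+Tz\|_{L^2}\leq\eta_1N,\qquad\eta_1^2=\frac4M+16\delta^2+C_{M,\delta}\gamma .$$
If $\eta_1\leq1/2$, this shows that $N\leq C\|z\|_{H^1(\R^{d-1})}$ with $C=C(k)$. On $t=0$ we have $z=e^{\psi_0}g$ and $z_t=-e^{\psi_0}Tg+Mpz$. So the asserted estimate holds with the constant $C\eta_1+M\gamma$. We choose first $M$ large and $\delta$ small, and then $\gamma_0$ small. \qed

\section{Uniqueness and existence of solutions}\label{s4}

\subsection{The Main Theorem}

\begin{theorem}[Well-posedness is decided at infinity]\label{main}
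Let $d\geq2$ and $k>0$. A structure is well-posed if and only if it is stable at infinity.
\end{theorem}
\pf Necessity is clear, so we assume \eqref{stab}. Splitting $v$ with a cut-off function of $y$, we obtain
\begin{equation}\label{stab2}
\|v\|\leq C_0\|Av\|+C\|v\|_{H^1(W\cap\{|y|<R+1\})}\qquad\text{for all }v\in V .
\end{equation}

\emph{(A) Uniqueness.} Let $Au=0$, $g=u(\cdot,h)$ and $z=e^{\psi_0(y)}u\in V$. On $x_d=h$ we have
$$\partial_dz+Tz=E:=T(e^{\psi_0}g)-e^{\psi_0}Tg .$$
By Lemma \ref{gap} and Theorem \ref{key}, $\|E\|_{L^2}\leq\eta\|z(\cdot,h)\|_{H^1}$ whenever $\eps\leq\gamma\leq\gamma_0(\eta)$.

We first bound this trace norm. Let $\chi(x_d)$ be smooth, equal to $1$ near $h$, and zero for $x_d\leq(h_0+h)/2$. Then $f=(\Delta+k^2)(\chi z)$ satisfies $\|f\|_{L^2(W)}\leq C\|z\|$, and
$$(\partial_d\hat z-b\hat z)(\xi,h)=\int_{h_0}^he^{b(\xi)(s-h)}\hat f(\xi,s)\,ds .$$
Since $\Re b\geq0$, it follows that $2\|Tz(\cdot,h)\|_{L^2}\leq\|E\|_{L^2}+C\|z\|$. Therefore
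$$\|z(\cdot,h)\|_{H^1}\leq C\eta\|z(\cdot,h)\|_{H^1}+C\|z\| .$$
For small $\eta$ we conclude that $\|E\|_{L^2}\leq C\eta\|z\|$.

For $\varphi\in V$ we subtract $a(u,e^{\psi_0}\varphi)=0$ from $a(z,\varphi)$ and find
$$a(z,\varphi)=\int_W\nabla\psi_0\cdot\bigl(z\nabla\overline\varphi-e^{\psi_0}\overline\varphi\,\nabla u\bigr)dx+\int_{x_d=h}E\overline\varphi\,dy .$$
Hence $\|Az\|\leq C(\gamma+\eta)\|z\|$, where $C$ does not depend on $\eta$, $\gamma$ or $\eps$. We fix $\eta$, and then $\gamma$, such that $C_0C(\gamma+\eta)\leq1/2$. Now \eqref{stab2} bounds $\|z\|$ uniformly in $\eps$. Letting $\eps\to0$, we get $e^{\gamma|y|}g\in L^2$. So $\hat g$ is real analytic. It vanishes on a ball, hence $g=0$, and $u=0$ by Lemma \ref{gap}.

\emph{(B) Existence.} Suppose that $\|v_j\|=1$ and $Av_j\to0$. By (A), $v_j$ tends weakly to zero. So $v_j$ and its trace $g_j$ on $x_d=h$ tend to zero in $L^2$ on bounded sets. Let $\theta(y)$ be a real test function which equals $1$ for $|y|\leq R+1$. The commutator $[\theta,T]$ is bounded on $L^2$, because $|b(\xi)-b(\xi')|\leq C(1+|\xi-\xi'|)$. Since $\Re b\geq0$, we obtain
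$$\Re a(v_j,\theta^2v_j)\geq\|\theta\nabla v_j\|^2_{L^2(W)}-o(1).$$
The left side tends to zero, and this contradicts \eqref{stab2}. Thus $A$ is bounded below. Since $b$ is even, $a(u,\overline\varphi)=a(\varphi,\overline u)$. Therefore $A^*$ is injective too, and $A$ is invertible. \qed

\begin{remark}
Part (A) also gives a Rellich lemma for rough structures. Assume \eqref{stab}, and let $Au=f$ with $f$ of bounded support in $\{x_d\leq h_0\}$. If $\hat g=0$ for $|\xi|<k$, then $u=0$ for $x_d>h_0$. The only change is an extra term in the estimate of $\|Az\|$, which is bounded uniformly in $\eps$.
\end{remark}

\subsection{Perturbed Structures}

\begin{definition}\label{d-pert}
Let $\Omega=\Omega'\times\R$ with $\Omega'\subset\R^{d-1}$ open. Consider two structures $(D,q)$ and $(\tilde D,\tilde q)$ with the same kind of boundary condition. The second is a \emph{perturbation} of the first over $\Omega$ if there is a bi-Lipschitz map $\Psi$ of $\R^d$ onto itself with
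$$\Psi(x)=x\ \text{ for }|x_d|\geq h_0,\qquad\Psi^{-1}(\tilde D)\cap\Omega=D\cap\Omega .$$
Its \emph{deviation} is $\Theta(x)=|\Psi'(x)-\mathrm{Id}|+|\tilde q(\Psi(x))-q(x)|$ for $x\in D\cap\Omega$.
\end{definition}

A local perturbation corresponds to $\Omega=\{|y|>R\}$ and $\Theta=0$. For two graphs which approach each other, $\Psi$ can be chosen so that $\Theta$ is bounded by a multiple of the difference of the profiles plus the difference of their gradients.

Choose a Lipschitz function $\chi_\Omega$ which vanishes near $\{x\notin\Omega:x_d\leq h_0\}$, and which equals $1$ near $x_d=h$ and at distance at least $2$ from the complement of $\Omega$. Its Lipschitz norm can be taken independent of $\Omega$. For $\varphi\in V$, the function $\tilde\varphi=(\chi_\Omega\varphi)\circ\Psi^{-1}$ belongs to $\tilde V$ and has the same trace as $\varphi$ on $x_d=h$.

Let $v\in\tilde V$ be such that $v\circ\Psi$ is supported in a set $S$ at distance at least $2$ from the complement of $\Omega$. A change of variables gives
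$$|a(v\circ\Psi,\varphi)-\tilde a(v,\tilde\varphi)|\leq C\sup_S\Theta\,\|v\|\,\|\varphi\| .$$
Hence, if $(D,q)$ is well-posed,
\begin{equation}\label{transfer}
\|v\|\leq C\|A^{-1}\|\Bigl(\|\tilde Av\|+\sup_S\Theta\,\|v\|\Bigr).
\end{equation}

\begin{corollary}\label{c-pert}
Let $(\tilde D,\tilde q)$ be a perturbation of $(D,q)$ over $\{|y|>R\}$ such that $\Theta\to0$ uniformly as $|y|\to\infty$. Then one of the two structures is well-posed if and only if the other is.
\end{corollary}
\pf The relation between the structures is symmetric. If $(D,q)$ is well-posed, then \eqref{transfer} shows that $(\tilde D,\tilde q)$ is stable at infinity. Now apply Theorem \ref{main}. \qed

\begin{corollary}\label{c-graph}
Let $d=2$ or $3$. Consider a Dirichlet structure which, outside a bounded set, has $q=1$ and coincides with a domain satisfying \eqref{GC}. Then it is well-posed for every $k>0$.
\end{corollary}
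\pf By \cite[Theorem 4.1]{CM}, a Dirichlet structure with $q=1$ which satisfies \eqref{GC} is well-posed for every $k>0$. Apply Corollary \ref{c-pert}. \qed

\medskip
Corollary \ref{c-pert} also applies to a periodic structure of either kind, in any dimension, if the quasi-periodic problem is uniquely solvable for every quasi-momentum. Indeed, the quasi-periodic solution operators then depend continuously on the quasi-momentum, so $A$ is invertible by the Floquet--Bloch transform. Next we show that it suffices to test a structure on large bounded pieces.

\begin{corollary}\label{c-patch}
Suppose that there is a constant $C_1$ with the following property. For every $\ell\geq4$ there exists $R_\ell$ such that, in each cylinder $\{|y-s|<\ell\}$ with $|s|>R_\ell$, the structure coincides with a well-posed structure whose operator has an inverse of norm at most $C_1$. Then the structure is well-posed.
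\end{corollary}
\pf Let $\theta\in C_0^\infty(\{|y|<1/2\})$ be real with $\|\theta\|_{L^2}=1$, and put $\theta_s(y)=\ell^{(1-d)/2}\theta((y-s)/\ell)$. Then $\int\theta_s^2\,ds=1$ and $\int|\nabla\theta_s|^2ds\leq C\ell^{-2}$. Let $v$ vanish for $|y|<R_\ell+\ell$, and let $g$ be its trace. By \eqref{transfer} with $\Theta=0$,
$$\|v\|^2\leq\int\|\theta_sv\|^2ds\leq C\int\|A(\theta_sv)\|^2ds\leq C\|Av\|^2+\frac C{\ell^2}\|v\|^2+C\int\|[T,\theta_s]g\|_{L^2}^2\,ds .$$
By Plancherel's theorem, the last integral equals
$$\iint|b(\xi)-b(\xi')|^2\,\ell^{d-1}\,|\hat\theta(\ell(\xi-\xi'))|^2\,|\hat g(\xi')|^2\,d\xi\,d\xi' .$$
This is at most $C\ell^{-1}\|g\|_{L^2}^2$, since $|b(\xi)-b(\xi')|^2\leq C(|\xi-\xi'|+|\xi-\xi'|^2)$. For large $\ell$ we obtain \eqref{stab}. \qed

\medskip
For example, take a sound-soft plane with one defect, which is well-posed by Corollary \ref{c-graph}. It stays well-posed for every $k$ if the defect is repeated infinitely often, as long as the distance from the $j$-th copy to the others tends to infinity.

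\section{Non-locally perturbed periodic structures with guided waves}\label{s5}

Let $d=2$. In this section $(D,q)$ is $2\pi$-periodic in $x_1$, the boundary is Lipschitz, and $q$ is real. For $\alpha\in\R/\Z$ let $X_\alpha$ be the space of $\alpha$-quasi-periodic solutions of the homogeneous boundary value problem which have a Rayleigh expansion
$$\phi(x)=\sum_{n\in\Z}\phi_n\,e^{i(\alpha+n)x_1-b(\alpha+n)(x_2-h)},\qquad x_2>h .$$
As in Lemma \ref{gap}, $\phi_n=0$ for $|\alpha+n|<k$. Following \cite{HK}, we call $\alpha$ a \emph{propagative wave number} if $X_\alpha\neq\{0\}$, and a \emph{cut-off value} if $|\alpha+n|=k$ for some $n\in\Z$.

\begin{assumption}\label{ass}
No cut-off value is a propagative wave number, and on each $X_\alpha$ the hermitian form
$$B(\phi,\varphi)=-i\int_{D\cap\{0<x_1<2\pi\}}\bigl(\partial_1\phi\,\overline\varphi-\phi\,\partial_1\overline\varphi\bigr)\,dx$$
is non-degenerate.
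\end{assumption}

In the Dirichlet case with $q=1$, these are Assumptions 2.2 and 2.3 of \cite{HK}.

\begin{theorem}[Absence of bound states]\label{kato}
Let Assumption \ref{ass} hold. Let $(\tilde D,\tilde q)$ be a perturbation of $(D,q)$ over $\Omega=\{x_1>R\}$ such that $x_1\Theta(x)\to0$ uniformly as $x_1\to+\infty$. Then $\tilde A$ is injective, and so there are no bound states. If there is no propagative wave number, the condition $\Theta\to0$ suffices.
\end{theorem}

Nothing is assumed about the perturbed structure in $x_1<R$. The case $\Theta=0$ includes the hypothesis of \cite[Theorem 2.16(ii)]{HK}.

\subsection{Reduction To The Periodic Problem}
Let $\tilde A\tilde u=0$, and put $u=\chi_\Omega\cdot(\tilde u\circ\Psi)\in V$. The functions $u$ and $\tilde u$ have the same trace $g$ on $x_2=h$, and $\hat g=0$ on $(-k,k)$. In the difference $a(u,\varphi)-\tilde a(\tilde u,\tilde\varphi)$ the DtN terms cancel. Hence
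$$a(u,\varphi)=\int_Wf\cdot(\nabla\overline\varphi,\overline\varphi)\,dx\qquad\text{for all }\varphi\in V,$$
where $f\in L^2(W)^3$ and $|f|\leq C\Theta(|u|+|\nabla u|)$ for $x_1>R+2$.

Let $Q=W\cap\{0<x_1<2\pi\}$. Denote by $u_j\in H^1(Q)$ and $f_j\in L^2(Q)^3$ the restrictions of $u(\cdot+2\pi je_1)$ and $f(\cdot+2\pi je_1)$, and by $|u_j|$ and $|f_j|$ their norms. Then
\begin{equation}\label{fj}
|f_j|\leq o(1/j)\,|u_j|\qquad\text{as }j\to+\infty .
\end{equation}
With $\zeta=e^{-2\pi i\alpha}$, the Floquet--Bloch transforms are $U=\sum_ju_j\zeta^j$ and $G=\sum_jf_j\zeta^j$.

\begin{lemma}\label{local}
Each point $\zeta_0=e^{-2\pi i\alpha_0}$ of the unit circle is the centre of a disc on which there are holomorphic functions $S_0,S_1$, with values in the bounded operators from $L^2(Q)^3$ to $H^1(Q)$, such that almost everywhere on the arc in this disc
\begin{align}
U&=\bigl(S_0+(1-\zeta_0/\zeta)^{1/2}S_1\bigr)G&&\text{if $\alpha_0$ is not propagative},\label{loc1}\\
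(1-\zeta/\zeta_0)\,U&=S_0G&&\text{if $\alpha_0$ is propagative}.\label{loc2}
\end{align}
\end{lemma}
\pf For almost every $\alpha$, the function $U$ solves the $\alpha$-quasi-periodic problem with source $G$. The DtN term of this problem is $2\pi\sum_nb(\alpha+n)U_n\overline{\varphi_n}$, where the Fourier coefficient $U_n$ is a constant multiple of $\hat g(\alpha+n)$. After removing the factor $e^{i\alpha x_1}$, the problem is given by a Fredholm operator $A(\alpha)$ of index zero on a fixed space. This operator is holomorphic in $\alpha$ near every real point which is not a cut-off value. If $\alpha_0$ is neither a cut-off value nor propagative, then \eqref{loc1} holds with $S_1=0$.

Let $\alpha_0$ be propagative. The kernels of $A(\alpha_0)$ and $A(\alpha_0)^*$ both correspond to $X_{\alpha_0}$, since their elements have no propagating Fourier coefficients. For $\phi,\varphi\in X_{\alpha_0}$, the derivative of the form with respect to $\alpha$ is
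$$-i\int_Q\bigl(\partial_1\phi\,\overline\varphi-\phi\,\partial_1\overline\varphi\bigr)dx+2\pi\sum_{|\alpha_0+n|>k}\frac{\alpha_0+n}{b(\alpha_0+n)}\,\phi_n\overline{\varphi_n}=B(\phi,\varphi).$$
Since $B$ is non-degenerate, the Schur complement of $A(\alpha)$ on the kernel is $(\alpha-\alpha_0)$ times an invertible matrix for $\alpha$ near $\alpha_0$. So $A(\alpha)^{-1}$ has a simple pole, which proves \eqref{loc2}.

Let $\alpha_0$ be a cut-off value, and put $\tau=(1-\zeta_0/\zeta)^{1/2}$ with the principal branch. Then $\tau^2$ is a holomorphic coordinate near $\alpha_0$. For each of the one or two $n$ with $|\alpha_0+n|=k$, write $(\alpha+n)^2-k^2=\tau^2h_n(\alpha)^2$ with $h_n$ holomorphic. Choose the sign of $h_n$ so that $\tau h_n=b(\alpha+n)$ on the side of $\alpha_0$ where $|\alpha+n|>k$. On the other side $U_n=0$. We may therefore replace $b(\alpha+n)$ by $\tau h_n$ on both sides without changing the equation for $U$. The new operator is holomorphic in $\tau$, and it is invertible at $\tau=0$ by Assumption \ref{ass}. Splitting its inverse into even and odd parts in $\tau$ gives \eqref{loc1}. \qed

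\subsection{One-Sided Decay And Uniqueness}
Call $\omega:[0,\infty)\to[0,\infty)$ \emph{admissible} if it is increasing and concave, and
$$\omega(0)=0,\qquad\omega(s)\geq\log(1+s),\qquad\int_1^\infty\frac{\omega(s)}{s^2}\,ds<\infty .$$
We use two classical theorems.
\begin{itemize}
\item[(BD)] (Beurling, Domar \cite{Do}) Let $\omega$ be admissible. The Banach algebra $\mathcal A$ of series $\sum_m\kappa_m\zeta^m$ with $\sum_me^{2\omega(|m|)}|\kappa_m|<\infty$ has the unit circle as its spectrum and is regular. In particular, it contains cut-off functions with values in $[0,1]$ and partitions of unity subordinate to any open cover.
\item[(L)] (Levinson, see \cite[Chapter VII]{Ko}) Let $\mu$ be a finite complex measure on $\R$ whose Fourier transform vanishes on an interval. If $\int_1^\infty s^{-2}\log|\mu|([s,\infty))\,ds=-\infty$, then $\mu=0$.
\end{itemize}

\begin{lemma}\label{decay}
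For every admissible $\omega$, the sequence $(e^{\omega(j)}|u_j|)_{j\geq0}$ is bounded.
\end{lemma}
\pf Cover the circle by finitely many discs from Lemma \ref{local}, and take a subordinate partition of unity in $\mathcal A$. Let $\theta$ be one of its members, with disc centred at $\zeta_0$. Choose a cut-off function $\theta_1\in\mathcal A$ which is supported in the disc and equals $1$ on $\operatorname{supp}\theta$. The range of $Z=\zeta_0+\theta_1(\zeta-\zeta_0)\in\mathcal A$ is a compact subset of the disc. By Cauchy's formula, $\theta S_i=\theta\cdot(S_i\circ Z)$ belongs to the operator-valued version of $\mathcal A$.

For $n\in\mathbb N$ and $j_+=\max\{j,0\}$ put
$$\lambda_j=\exp\bigl(\min\{\omega(j_+),n\}\bigr),\qquad\Lambda_j=(1+j_+)\lambda_j .$$
Both sequences are non-decreasing, and they grow at most by the factor $e^{2\omega(m)}$ when $j$ increases by $m\geq0$. Multiplication by $\theta S_i$ is thus a convolution which is bounded on $\ell^2$ with either weight, uniformly in $n$. The same holds for $(1-\zeta_0/\zeta)^{1/2}$, because its series is absolutely convergent and contains no positive powers of $\zeta$.

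Let $v_j$ be the coefficients of $\theta U$. In the case \eqref{loc1} we obtain $\|\lambda v\|_{\ell^2}\leq C\|\lambda f\|_{\ell^2}$. In the case \eqref{loc2} we obtain
$$v_j-\zeta_0^{-1}v_{j-1}=H_j,\qquad\|\Lambda H\|_{\ell^2}\leq C\|\Lambda f\|_{\ell^2}.$$
Since $v\in\ell^2$, it follows that $\lambda_j|v_j|\leq\sum_{i>j}\lambda_i|H_i|$. Hardy's inequality now gives $\|\lambda v\|_{\ell^2(j\geq0)}\leq2\|\Lambda H\|_{\ell^2}$. For $j<0$ we have $\lambda_j=1$. Summing over the partition, we find
$$\|\lambda u\|_{\ell^2}\leq C\bigl(\|\Lambda f\|_{\ell^2}+\|u\|_{\ell^2}\bigr),$$
with $C$ independent of $n$. All terms are finite by \eqref{fj}. Again by \eqref{fj}, the part of $\Lambda f$ with large $j$ can be absorbed in the left side. The remaining part is bounded uniformly in $n$, and we let $n\to\infty$.

If there is no propagative wave number, only \eqref{loc1} occurs. Then $\Lambda$ can be replaced by $\lambda$, and $|f_j|\leq o(1)|u_j|$ suffices. \qed

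\medskip
\noindent\textbf{Proof of Theorem \ref{kato}.} We claim that $|u_j|\leq e^{-cj/\log j}$ for some $c>0$ and all large $j$. Otherwise there are integers $3\leq j_1<j_2<\cdots$ with $|u_{j_\nu}|>\exp(-2^{-\nu}j_\nu/\log j_\nu)$. The function
$$\omega(s)=\log(1+s)+\sum_{\nu\geq1}2^{-\nu}\,\frac{\min\{s,j_\nu\}}{\log j_\nu}$$
is admissible, because $\int_1^\infty s^{-2}\min\{s,j\}\,ds=1+\log j$. But $e^{\omega(j_\nu)}|u_{j_\nu}|\geq1+j_\nu$, which contradicts Lemma \ref{decay}.

By the trace theorem, $\int_s^\infty|g|\,dx_1\leq e^{-c's/\log s}$ for some $c'>0$ and all large $s$. Let $\sigma\neq0$ be a Schwartz function with $\operatorname{supp}\hat\sigma\subset(-k/2,k/2)$. The measure $\sigma g\,dx_1$ is finite, and its Fourier transform vanishes on $(-k/2,k/2)$. It is zero by (L). Since $\sigma$ is entire, $g=0$, and Lemma \ref{gap} gives $\tilde u=0$. \qed

\section{Structures with bound states}\label{s6}

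Both examples modulate a guided wave by an amplitude which decays and has a small spectrum. Let $\sigma\geq0$ be a non-zero Schwartz function with $\operatorname{supp}\hat\sigma\subset[-1,1]$. For small $\delta>0$ put
$$\mathsf a(x_1)=\Bigl(\sigma*\frac1{1+(\cdot)^2}\Bigr)(\delta x_1),\qquad\mu(x_1)=\frac{\delta}{1+\delta|x_1|}.$$
Then $\mathsf a$ is comparable to $(1+\delta|x_1|)^{-2}$, its spectrum lies in $[-\delta,\delta]$, and $|\mathsf a^{(j)}|\leq C_j\mu\,\mathsf a$ for $j\geq1$. Fix $\xi>k$. For $\delta<(\xi-k)/2$ the function
$$E_\xi(x)=\Re\frac1{\sqrt{2\pi}}\int\hat{\mathsf a}(\eta)\,e^{i(\xi+\eta)x_1-b(\xi+\eta)x_2}\,d\eta$$
solves the Helmholtz equation in $\R^2$, and it belongs to $H^1(\{x_2>-C\})$ for every $C$. For bounded $x_2$ we have
\begin{equation}\label{E}
E_\xi(x)=\mathsf a(x_1)\bigl(e^{-b(\xi)x_2}\cos\xi x_1+O(\mu)\bigr).
\end{equation}
Here and below, $O$-bounds hold also for all derivatives and are uniform in $\delta$. To see \eqref{E}, write $e^{-b(\xi+\eta)x_2}=e^{-b(\xi)x_2}+\eta\,m(\eta,x_2)$ for $|\eta|\leq(\xi-k)/2$, where $m$ is smooth with compact support in $\eta$. The second term contributes the convolution of $\mathsf a'$ with a Schwartz function.

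\begin{theorem}[Sharpness of the rate]\label{ex1}
Let $0<k<1/4$, and let $D=\{x_2>0\}$ carry the Neumann condition. There are smooth real indices $q(x_2)$ and $\tilde q(x)$, equal to $1$ for $x_2\geq2$, such that $(D,q)$ satisfies Assumption \ref{ass}, $|\tilde q-q|\leq C/(1+|x_1|)$, and $(D,\tilde q)$ has a bound state.
\end{theorem}
\pf Let $s$ be smooth, even and convex on $\R$, with $s(t)=|t|$ for $|t|\geq1$. For $\beta>0$ put
$$\phi=e^{-\beta s(x_2)},\quad\xi_0=\sqrt{k^2+\beta^2},\quad \mathcal V=\beta s''+\beta^2(1-s'^2),\quad q=1+\mathcal V/k^2 .$$
Then $u_0=\phi(x_2)\cos\xi_0x_1$ solves $\Delta u_0+k^2qu_0=0$. We take $\beta$ so small that $0\leq\mathcal V\leq1/16$.

By separation of variables, each $X_\alpha$ is spanned by modes $e^{i\xi x_1}Y(x_2)$ with $Y''+\mathcal VY=(\xi^2-k^2)Y$ and $Y'(0)=0$. They satisfy $k^2\leq\xi^2\leq k^2+1/16<1/4$. The value $|\xi|=k$ does not occur: in that case the solution with $Y(0)=1$ is positive on $[0,1]$ and has $Y'(1)=-\int_0^1\mathcal VY<0$. Hence no cut-off value is propagative, each non-trivial $X_\alpha$ is one-dimensional, and $B$ is $2\xi$ times the square of the $L^2$ norm. So Assumption \ref{ass} holds.

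Let $\chi(x_2)$ be smooth, zero for $x_2\leq1$ and equal to $1$ for $x_2\geq2$. Put
$$v=(1-\chi)\,\mathsf a\,u_0+\chi E_{\xi_0},\qquad f=(\Delta+k^2q)v .$$
Then $f=0$ for $x_2\geq2$. For $0\leq x_2\leq3$, \eqref{E} gives $v=\mathsf a(u_0+O(\mu))$ and $f=O(\mu\mathsf a)$. In this strip $v^2+|\nabla v|^2$ is comparable to $\mathsf a^2$ if $\delta$ is small. We remove the residual on the nodal set of $v$ by putting
$$u=v+cv^2,\qquad c=-\frac{f}{2(v^2+|\nabla v|^2)}=O(\mu/\mathsf a),$$
with $c=0$ for $x_2\geq2$. Since $f+2c|\nabla v|^2=-2cv^2$, we get
$$(\Delta+k^2q)u=v\kappa,\qquad\kappa=2c\Delta v+4\nabla c\cdot\nabla v+v\Delta c+(k^2q-2)cv=O(\mu).$$
Also $cv=O(\mu)$. Therefore $\Delta u+k^2\tilde qu=0$ with
$$\tilde q=q-\frac{\kappa}{k^2(1+cv)} .$$
Near $x_2=0$ the functions $v$ and $c$ extend evenly in $x_2$, so $u$ satisfies the Neumann condition. Finally, $0\neq u\in H^1(D)$. \qed

\medskip
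The next example shows that uniqueness under \eqref{GC} fails for the Neumann condition, even among square integrable solutions.

\begin{theorem}[A sound-hard graph with a bound state]\label{ex2}
For every $k>0$ there is a bounded Lipschitz function on $\R$ such that the Neumann problem for $\Delta u+k^2u=0$ above its graph has a non-trivial solution $u\in H^1$.
\end{theorem}
\pf By scaling it suffices to treat one value of $k$. Let $9/10<k^2<1$, $b_1=b(1)$, $b_3=b(3)$ and $c=b_1/b_3$. Then $c<1/9$. The function
$$u_0=e^{-b_1x_2}\cos x_1-c\,e^{-b_3x_2}\cos3x_1$$
has the derivatives
\begin{align*}
\partial_1u_0&=-\sin x_1\,\bigl[e^{-b_1x_2}-3c\,e^{-b_3x_2}(3-4\sin^2x_1)\bigr],\\
\partial_2u_0&=-b_1\cos x_1\,\bigl[e^{-b_1x_2}-e^{-b_3x_2}(1-4\sin^2x_1)\bigr].
\end{align*}
The origin is a critical point with Hessian $-\operatorname{diag}(\lambda_1,\lambda_2)$, where $\lambda_1=1-9c$ and $\lambda_2=b_1(b_3-b_1)$. We fix $k^2$ so close to $9/10$ that $0<\lambda_1<\lambda_2$.

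Let $v$ be sufficiently close to $u_0$ in $C^2$. It has a unique critical point $P$ near the origin, and near $P$ the field $\nabla v$ differs from $-\operatorname{diag}(\lambda_1,\lambda_2)(x-P)$ by a small multiple of $|x-P|$. So there is $s_0\in(0,1)$, independent of $v$, such that in the two cones
$$|x_2-P_2|\leq\pm(x_1-P_1)\leq s_0$$
we have $\mp\partial_1v\geq\frac12\lambda_1|x_1-P_1|$ and $|\partial_2v|\leq2\lambda_2|x_1-P_1|$. Since $\lambda_1<\lambda_2$, these cones are forward invariant under the flow of $\nabla v$. Every trajectory in them tends to $P$ along a graph with slope at most $4\lambda_2/\lambda_1$.

For $x_2\geq0$ and $s_0/2\leq x_1\leq\pi/2$ we have $\partial_1u_0<0$, and the slope $\partial_2u_0/\partial_1u_0$ is non-negative and bounded. So the gradient line of $u_0$ through $(s_0/2,0)$ is a graph which reaches a point $(\pi/2,Y)$. Since $u_0(\pi-x_1,x_2)=-u_0(x)$, it continues to $(\pi-s_0/2,0)$. By continuous dependence, the gradient line of $v$ through $(\pi/2,Y)$ enters one of the cones at $P$. By symmetry it also enters the corresponding cone at the critical point near $(\pi,0)$. It therefore joins the two critical points and is a graph, with height and slope bounded independently of $v$.

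Now let $u=E_1-cE_3$. By \eqref{E}, the functions $(-1)^ju(\cdot+j\pi e_1)/\mathsf a(j\pi)$ are $O(\delta)$-close to $u_0$ in $C^2$ on any fixed compact set, uniformly in $j\in\Z$. For small $\delta$, the function $u$ thus has critical points $P_j$ near $(j\pi,0)$, and consecutive ones are joined by gradient lines of $u$. These lines form the graph of a bounded Lipschitz function. The normal derivative of $u$ vanishes on it except at the points $P_j$, where the normal may be undefined. Above the graph, $u$ is non-trivial and belongs to $H^1$. \qed

\begin{remark}
Theorem \ref{kato} is a uniqueness result in $V$. We have not constructed solutions under the open waveguide radiation condition for non-local perturbations, and we have not treated guided waves for $d\geq3$. The rate in Theorem \ref{kato} is shown to be sharp for perturbations of the index. Whether it is sharp for perturbations of the boundary alone is not settled by Theorem \ref{ex2}, since Assumption \ref{ass} is not verified there.
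\end{remark}

\begin{thebibliography}{99}

\bibitem{ABFH} S. Al Humaikani, A.-S. Bonnet-Ben Dhia, S. Fliss and C. Hazard, A Rellich-type theorem for the Helmholtz equation in a junction of stratified media, arXiv:2504.17345.

\bibitem{BS} A.-S. Bonnet-Bendhia and F. Starling, Guided waves by electromagnetic gratings and non-uniqueness examples for the diffraction problem, Math. Methods Appl. Sci. 17 (1994), 305--338.

\bibitem{CE} S. N. Chandler-Wilde and J. Elschner, Variational approach in weighted Sobolev spaces to scattering by unbounded rough surfaces, SIAM J. Math. Anal. 42 (2010), 2554--2580.

\bibitem{CM} S. N. Chandler-Wilde and P. Monk, Existence, uniqueness, and variational methods for scattering by unbounded rough surfaces, SIAM J. Math. Anal. 37 (2005), 598--618.

\bibitem{Do} Y. Domar, Harmonic analysis based on certain commutative Banach algebras, Acta Math. 96 (1956), 1--66.

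\bibitem{FH} R. Froese and I. Herbst, Exponential bounds and absence of positive eigenvalues for $N$-body Schr\"odinger operators, Comm. Math. Phys. 87 (1982), 429--447.

\bibitem{Fu} T. Furuya, Scattering by the local perturbation of an open periodic waveguide in the half plane, arXiv:1906.01180.

\bibitem{Ha} C. Hazard, On the absence of trapped modes in locally perturbed open waveguides, IMA J. Appl. Math. 80 (2015), 1049--1062.

\bibitem{HK} G. Hu and A. Kirsch, Time-harmonic scattering by locally perturbed periodic structures with Dirichlet and Neumann boundary conditions, arXiv:2402.11230.

\bibitem{HK2} G. Hu and A. Kirsch, Direct and inverse time-harmonic scattering by Dirichlet periodic curves with local perturbations, arXiv:2403.07340.

\bibitem{HLR} G. Hu, W. Lu and A. Rathsfeld, Time-harmonic acoustic scattering from locally perturbed periodic curves, SIAM J. Appl. Math. 81 (2021), 2569--2595.

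\bibitem{Ka} T. Kato, Growth properties of solutions of the reduced wave equation with a variable coefficient, Comm. Pure Appl. Math. 12 (1959), 403--425.

\bibitem{K22} A. Kirsch, A scattering problem for a local perturbation of an open periodic waveguide, Math. Methods Appl. Sci. 45 (2022), 5737--5773.

\bibitem{Ko} P. Koosis, The Logarithmic Integral I, Cambridge University Press, 1988.

\bibitem{Mc} M. McIver, An example of non-uniqueness in the two-dimensional linear water wave problem, J. Fluid Mech. 315 (1996), 257--266.

\bibitem{NW} J. von Neumann and E. Wigner, \"Uber merkw\"urdige diskrete Eigenwerte, Phys. Z. 30 (1929), 465--467.

\bibitem{Re} F. Rellich, \"Uber das asymptotische Verhalten der L\"osungen von $\Delta u+\lambda u=0$ in unendlichen Gebieten, Jber. Deutsch. Math.-Verein. 53 (1943), 57--65.

\bibitem{Wa} M. Watanabe, Scattering theory for bulk and surface waves in an impedance half-space, II: local perturbations, the scattering matrix and an inverse problem, arXiv:2610.30575.

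\bibitem{We} R. Weder, Spectral and Scattering Theory for Wave Propagation in Perturbed Stratified Media, Springer, 1991.

\end{thebibliography}

\end{document}
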